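\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Simp}{\mathit{Simple}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\medskip}

\title{A short proof of mean-field behavior for percolation on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nachmias and Peres found the sizes of the largest components of bond percolation on a random $d$-regular graph below, inside and above the scaling window around $p_c=1/(d-1)$. We give a short proof of all four of their theorems on this model, including the $\ell^2$ convergence of the rescaled component sizes to Brownian excursion lengths.

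We condition on the number of open edges and never expose the closed ones. The unexplored part of the graph is then described by two integers, and one linear identity gives both the parabolic drift and the duality principle. Convergence in $\ell^2$ is deduced from pointwise convergence of the relation ``two times belong to the same excursion''.
\end{abstract}

\section{Introduction}

Fix $d\ge3$, and let $n>d$ with $dn$ even. Choose a simple $d$-regular graph on $n$ vertices uniformly, and keep each of its edges independently with probability $p$. Call the result $G(n,d,p)$, and write $|\C_1|\ge|\C_2|\ge\cdots$ for its component sizes, followed by zeros. A component of linear size appears when $p$ passes $p_c=1/(d-1)$; see Goerdt \cite{G} and Alon, Benjamini and Stacey \cite{ABS}.

Benjamini asked whether this transition has the same fine structure as that of the Erd\H{o}s--R\'enyi graph. Nachmias and Peres \cite{NP} proved that it does, and Pittel \cite{P} independently located the scaling window up to logarithmic corrections. Janson and Luczak \cite{JL}, Riordan \cite{R}, and Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS} treated general degree sequences, and \cite{R} also determines fluctuations. Joos and Perarnau \cite{JP} gave a short proof, valid for every $d$, that $|\C_1|$ has order $n^{2/3}$ in the window. De Ambroggio and Roberts \cite{DR} sharpened the upper tail there.

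In this paper we reprove Theorems 2--5 of \cite{NP}, which are the four theorems below. Put
$$\sigma^2=\frac{d-2}{d-1}\,,\qquad \kappa=\frac{d-2}{d}\,,\qquad \psi_n(\eps)=2\eps^{-2}\log(n|\eps|^3)\,.$$
(The arXiv version of \cite{NP} misprints $n\eps^3$ as $n\eps^{-3}$ in the definition of $\psi_n$.)

\begin{thm}\label{window} {\bf [Tails in the window]}
Fix $\lambda\in\mathbb R$ and let $p=(1+\lambda n^{-1/3})p_c$. There are positive constants $c,C,D$, depending only on $\lambda$ and $d$, such that for all $n$, $A>0$ and $\delta>0$,
\be\label{uptail}\prob(|\C_1|\ge An^{2/3})\le \frac CA\,e^{-cA^3}\,,\ee
\be\label{lowtail}\prob(|\C_1|<\lceil\delta n^{2/3}\rceil)\le D\delta^{3/2}\,.\ee
\end{thm}

The bound (\ref{lowtail}) is stated in \cite{NP} with the weaker exponent $1/2$. Outside the window, the sizes obey laws of large numbers. In the next two theorems $\eps=\eps(n)>0$ satisfies $\eps\to0$ and $n\eps^3\to\infty$.

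\begin{thm}\label{below} {\bf [Subcritical sizes]}
If $p=(1-\eps)p_c$, then for each fixed $\ell\ge1$,
\be\label{small}|\C_\ell|/\psi_n(\eps)\stackrel{P}{\longrightarrow}\sigma^2\,.\ee
\end{thm}

\begin{thm}\label{above} {\bf [Supercritical sizes]}
If $p=(1+\eps)p_c$, then
$$\frac{|\C_1|}{\eps n}\stackrel{P}{\longrightarrow}\frac{2d}{d-2}\,,$$
and (\ref{small}) holds for each fixed $\ell\ge2$.
\end{thm}

The last theorem is the counterpart of Aldous's theorem \cite{A}. For a standard Brownian motion $B$, set
$$B^\lambda(s)=B(\sigma^2s)+\lambda s-\kappa s^2/2\,,\qquad s\ge0\,.$$
The {\em excursions} of $B^\lambda$ are the maximal open intervals on which $B^\lambda(s)>\min_{[0,s]}B^\lambda$. List their lengths as $|\gamma_1|\ge|\gamma_2|\ge\cdots$. The proof will show that these lengths are square summable.

\begin{thm}\label{limit} {\bf [Scaling limit]}
Fix $\lambda\in\mathbb R$ and let $p=(1+\lambda n^{-1/3})p_c$. Then, as random elements of $\ell^2$,
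$$n^{-2/3}(|\C_j|)_{j\ge1}\stackrel{d}{\Longrightarrow}(|\gamma_j|)_{j\ge1}\,.$$
\end{thm}

Two devices shorten the proofs. The first is the choice of what to expose. The explorations in \cite{NP,P} expose closed edges, so unexplored vertices lose half-edges, and the number of vertices of each residual degree has to be followed. Those in \cite{R,DHLS} must likewise follow a changing degree profile. We condition only on the {\em number} of open edges and leave the closed half-edges unpaired. Every unexplored vertex then keeps all $d$ half-edges, the drift is explicit, and deleting components leaves a graph of the same kind.

The second device concerns the passage from the exploration walk to component sizes. We compare two families of intervals through the unions of the squares built on them. An elementary inequality bounds the $\ell^2$ distance between the ordered lengths by the area on which these unions differ. This replaces both the continuity theorem for ordered excursion lengths in \cite{NP} and the size-biased point processes of \cite{A,DHLS}.

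Most of the ingredients are old. The random partial matching that we use goes back to the polymer models of Flory \cite{F} and Stockmayer \cite{S}, and appears recently in \cite{GS}. Exploration walks are due to Martin-L\"of \cite{M} and Karp \cite{K}. We follow \cite{A,NP} in reading components from the minima of the walk, and \cite{NP,DHLS} in using subcriticality to discard the late components. The second moment count of trees is the classical one for random graphs, and Pittel \cite{P} carried it out for $G(n,d,p)$; fixing the number of edges reduces it to a single product. Lemma \ref{simplelem} is a one-sided shortening of an argument in \cite{NP,R}. Lemma \ref{HW} is a special case of the Hoffman--Wielandt inequality \cite{HW,BE}, which we have not seen used for this purpose. Apart from textbook probability, we quote only the hitting time theorem and the asymptotic probability that a random pairing is simple.

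Section \ref{sectree} collects facts about the regular tree. Section \ref{secexp} introduces the model and its exploration, and Section \ref{secana} proves the four lemmas on which everything rests. Theorems \ref{window}--\ref{limit} are proved in Sections \ref{secin}--\ref{seclim}, in this order.

The constants $c,C$ and those implicit in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $d$ and $\lambda$, and may change from line to line. We write $(x)_j=x(x-1)\cdots(x-j+1)$, and abbreviate ``with probability tending to $1$'' to whp.

\section{Percolation on the regular tree}\label{sectree}

Let $-1\le\eps\le1/2$, and percolate the infinite $d$-regular tree with parameter $q=(1+\eps)p_c$. Write $b_k(\eps)$ for the probability that the cluster of the origin has $k$ vertices. If $\theta_k$ is the number of $k$-vertex subtrees containing the origin, then
\be\label{bk}b_k(\eps)=\theta_k\,q^{k-1}(1-q)^{(d-2)k+2}\,.\ee
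The {\em $\eps$-walk} starts at $0$ and takes independent steps, equal to $d-2$ with probability $q$ and to $-1$ otherwise. Its steps have mean $\eps$, and for $\eps=0$ they have variance $d-2$. Testing the edges at the cluster one at a time shows that the hitting time of $-d$ by this walk is distributed as $(d-1)|\mbox{cluster}|+1$. The following estimates are classical.

\begin{lemma}\label{tree}
Uniformly in $|\eps|\le1/2$ and $k\ge1$,
$$b_k(\eps)=\Theta\big(k^{-3/2}e^{-kh(\eps)}\big)\,,\qquad\mbox{where}\quad h(\eps)=\frac{\eps^2}{2\sigma^2}+O(|\eps|^3)\,.$$
For $-1\le\eps<0$, the expected size of the cluster is $O(1/|\eps|)$.
\end{lemma}

\pf{Proof} The hitting time theorem (see \cite{HK}) says that a walk from $0$ with i.i.d.\ integer steps at least $-1$ first visits $-d$ at time $t$ with probability $d/t$ times its probability of being at $-d$ at time $t$. With $t=(d-1)k+1$, Stirling's formula gives
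$$b_k(0)=\frac dt\,\prob\big({\rm Bin}(t,p_c)=k-1\big)=\Theta(k^{-3/2})\,.$$
By (\ref{bk}), $b_k(\eps)/b_k(0)=(1+\eps)^{k-1}(1-\frac{\eps}{d-2})^{(d-2)k+2}$. So we may take $h(\eps)=-\log(1+\eps)-(d-2)\log(1-\frac{\eps}{d-2})$. For $\eps<0$, summing over generations gives the expected size $1+dq/|\eps|$. \qed

\section{The partial matching and its exploration}\label{secexp}

Give each of the vertices $1,\dots,n$ its own $d$ half-edges. A set of disjoint pairs of half-edges defines a multigraph, with one edge for each pair. Pair all $dn$ half-edges uniformly at random, and declare each pair open independently with probability $p$. Let $G^*$ be the multigraph of open pairs. Conditioned on the event $\Simp$ that the full pairing has no loops or multiple edges, $G^*$ has the law of $G(n,d,p)$.

We use the following result of Bender and Canfield \cite{BC} and Bollob\'as \cite{B}. If the degrees $d_i$ are bounded, and their sum is even and tends to infinity, then a uniform pairing is simple with probability
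\be\label{BC}e^{-\nu/2-\nu^2/4}+o(1)\,,\qquad \nu=\sum d_i(d_i-1)\Big/\sum d_i\,.\ee
In particular $\prob(\Simp)\ge c$ for all admissible $n$, so every event $E$ satisfies
\be\label{transfer}\prob(E\mid\Simp)\le C\,\prob(E)\,.\ee
It is therefore enough to prove Theorems \ref{window}--\ref{above} for $G^*$.

Let $H(n,m)$ be the multigraph defined by a uniformly chosen set of $m$ disjoint pairs among the $dn$ half-edges; here $dn$ may be odd. Define its {\em bias} by
$$\eps(n,m)=(d-1)\frac{2m}{dn}-1\,.$$
By symmetry, $G^*$ is $H(n,m)$ with $m$ drawn from ${\rm Bin}(dn/2,p)$. For this random $m$, Hoeffding's inequality gives
\be\label{hoeff}\prob\big(|\eps(n,m)-((d-1)p-1)|\ge x\big)\le2e^{-nx^2/d}\,.\ee
Taking $x=n^{-2/5}$, we see that whp the bias is $(d-1)p-1+o(n^{-1/3})$. A limit statement which holds for $H(n,m)$ along every sequence $m(n)$ with such a bias therefore holds for $G^*$: consider the worst $m$ in this range for each $n$. {\em From now on $\eps$ denotes the bias $\eps(n,m)$, which may have either sign.}

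Suppose we condition on certain components of $H(n,m)$, which have $k<n$ vertices and $e$ edges in all. The rest of the graph is then a copy of $H(n-k,m-e)$, since all completions are equally likely. Its bias is given by
\be\label{key}(n-k)\,\eps(n-k,m-e)=\eps n-\kappa k+(2-2/d)(k-e)\,,\ee
as one checks from the definition. This identity drives all the proofs.

We explore $H(n,m)$ with a queue of half-edges, initially empty. Whenever the queue is empty, the least undiscovered vertex is discovered and called a {\em root}, and its $d$ half-edges enter the queue. If no such vertex exists, we stop. In step $t=1,2,\dots$ we remove the first half-edge from the queue and reveal its partner, if it has one. There are four cases.
\begin{enumerate}
\item The partner belongs to an undiscovered vertex. That vertex is discovered, and its other $d-1$ half-edges enter the queue.
\item There is no partner.
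\item The partner is in the queue. We call the step a {\em collision}, and leave the partner in the queue.
\item The half-edge was the partner in an earlier collision. We call the step {\em idle}.
\end{enumerate}
Let $\xi_t=d-2$ in the first case and $\xi_t=-1$ in the others, and put $Y_t=\xi_1+\cdots+\xi_t$. The length of the queue after step $t$ is $Y_t$ plus $d$ times the number of roots so far. Hence the $j$-th explored component is completed at
$$t_j=\min\{t:Y_t=-dj\}\,,$$
where $t_0=0$. If this component has $k$ vertices, then
\be\label{size}t_j-t_{j-1}=(d-1)k+1\,,\ee
and its number of edges is $k-1$ plus its number of collisions. In particular, the exploration lasts more than $(d-1)n$ steps.

Consider the moment just before step $t$, after a root has been chosen if necessary. Let $k_t$, $r_t$ and $e_t$ count the discovered vertices, the roots and the revealed edges. Let $a_t$ count the half-edges in the queue which are not known to be paired. Then
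\be\label{counts}k_t=r_t+\frac{t-1+Y_{t-1}}{d-1}\,,\qquad a_t\le Y_{t-1}+dr_t\,,\qquad \frac td\le k_t\le2t\,,\ee
and $k_t-e_t$ equals $r_t$ minus the number of earlier collisions.

Nothing has been revealed about $u=d(n-k_t)+a_t$ of the half-edges, and given the past, these carry a uniform set of $m-e_t$ disjoint pairs. Suppose that step $t$ is not idle, so that $a_t\ge1$, and that $k_t<n$. The conditional probabilities of a discovery and of a collision are then
\be\label{step}\frac{2(m-e_t)}{u}\cdot\frac{d(n-k_t)}{u-1}\qquad\mbox{and}\qquad\frac{2(m-e_t)}{u}\cdot\frac{a_t-1}{u-1}\,.\ee
Write $\mu_t$ for the conditional mean of $\xi_t$ given the past, and put $\eps_t=\eps(n-k_t,m-e_t)$. The first formula in (\ref{step}) says that
\be\label{mu}1+\mu_t=(1+\eps_t)\,\frac{d^2(n-k_t)^2}{u(u-1)}\,.\ee
Thus $\mu_t\le\eps_t$. This also holds for idle steps, where $\mu_t=-1$. By (\ref{key}) and $k_t-e_t\le r_t$, every step with $k_t<n$ satisfies
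\be\label{drift}\mu_t\le\frac{\eps n+2r_t-\kappa k_t}{n-k_t}\,.\ee

\section{Analysis of the exploration}\label{secana}

We state four lemmas and then prove them. The first three concern $H(n,m)$.

\begin{lemma}\label{dom}
Suppose that $\eps n\le-4$, and put $\eps^*=\eps+2/n$. The size of the component of any given vertex is stochastically dominated by the law $(b_k(\eps^*))_{k\ge1}$. Consequently $\E\sum_j|\C_j|^2=O(n/|\eps|)$.
\end{lemma}

\begin{lemma}\label{trees}
Suppose that $|\eps|\le1/2$ and let $K\ge1$ be an integer. Let $N$ count the tree components with size in $[K,2K]$, and put
$$w=\sum_{k=K}^{2K}\frac{n\,b_k(\eps)}{k}\,,\qquad \Delta=\frac{|\eps|K^2}{n}+\frac{K^3}{n^2}+\frac Kn\,.$$
Then $\prob(N\le w/2)=O(1/w+\Delta)$.
\end{lemma}

\begin{lemma}\label{walk}
Let $n^{-1/3}\le\rho=o(1)$, and suppose that $\eps=O(\rho)$ and $1\le T=O(\rho n)$. The exploration can be coupled with a $0$-walk $S$ so that
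$$\E\max_{t\le T}\Big|Y_t-S_t-\eps t+\frac{\kappa t^2}{2(d-1)n}\Big|=o(\rho^2n)\,.$$
The expected number of collisions in the first $T$ steps is also $o(\rho^2n)$.
\end{lemma}

\begin{lemma}\label{simplelem}
Explore $G^*$ for $T=o(n)$ steps. Conditioning on $\Simp$ changes the law of $(Y_1,\dots,Y_T)$ by $o(1)$ in total variation.
\end{lemma}

\pf{Proof of Lemma \ref{dom}} By symmetry it suffices to consider vertex $1$. For $t\le t_1$ we have $r_t=1$, so (\ref{drift}) gives $\mu_t\le\eps^*$; if $k_t=n$, then $\mu_t=-1$ and this is trivial. Since the steps take only two values, $Y$ can be coupled below an $\eps^*$-walk up to time $t_1$. That walk hits $-d$ no earlier than $Y$ does, and (\ref{size}) gives the domination. Finally, $\sum_j|\C_j|^2$ is the sum over all vertices of the sizes of their components. Apply Lemma \ref{tree}, noting that $\eps^*\le\eps/2$. \qed

\pf{Proof of Lemma \ref{trees}} We may assume that $\Delta$ is less than a small constant. Put $q=2m/(dn)=(1+\eps)p_c$. Take $i\in\{1,2\}$ and sizes $k_1,\dots,k_i\in[K,2K]$ with sum $k$.

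A rooted tree made of pairs of half-edges is specified by its shape as a subtree of the regular tree, the labels of its vertices, and the half-edge joining each non-root vertex to its parent. So there are $(n)_k\,d^{k-i}\prod_j(\theta_{k_j}/k_j)$ ordered $i$-tuples of vertex-disjoint unrooted trees with the given sizes. There are $(x)_{2m}/(2^mm!)$ sets of $m$ disjoint pairs among $x$ points. Dividing this count for $(d(n-k),m-k+i)$ by the count for $(dn,m)$ gives the probability that all trees of a given tuple are components. The expected number of $i$-tuples of tree components with these sizes is therefore
$$(n)_k\,d^{k-i}\;\frac{2^{k-i}\,(m)_{k-i}\,(dn-2m)_{(d-2)k+2i}}{(dn)_{dk}}\;\prod_{j=1}^i\frac{\theta_{k_j}}{k_j}\,.$$
Each of the four falling factorials can be estimated by
$$(x)_l=x^l\exp\big(-l^2/(2x)+O(k/n+k^3/n^2)\big)\,.$$
By (\ref{bk}), the expectation becomes
$$\prod_{j=1}^i\frac{n\,b_{k_j}(\eps)}{k_j}\cdot\exp\Big(-\frac{k^2}{2n}\Big[1+\frac{2}{dq}+\frac{(d-2)^2}{d(1-q)}-d\Big]+O(\Delta)\Big)\,.$$
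The square bracket vanishes at $q=p_c$, so it is $O(|\eps|)$, and the whole exponent is $O(\Delta)$. Summing over the sizes gives $\E N=we^{O(\Delta)}$ and $\E N(N-1)=w^2e^{O(\Delta)}$. Hence $\E(N-w)^2=O(w+\Delta w^2)$, and Markov's inequality finishes the proof. \qed

\pf{Proof of Lemma \ref{walk}} Take independent uniform variables $U_t\in[0,1]$. Generate step $t$ of the exploration so that it is a discovery exactly when $U_t\le(1+\mu_t)p_c$, and let $S$ step up exactly when $U_t\le p_c$. The two steps differ with conditional probability $p_c|\mu_t|$. Thus
$$M_t=Y_t-S_t-\sum_{i\le t}\mu_i$$
is a martingale with $\E M_T^2=O(\E\sum_{t\le T}|\mu_t|)$.

Let $Z=\max_{t\le T}|Y_t|\ge1$, and let $Q$ be the number of collisions in the first $T$ steps. At most $Q$ of these steps are idle. By (\ref{step}), step $t\le T$ is a collision with conditional probability $O(a_t/n)$. If it is not idle, then (\ref{key}) and (\ref{mu}), together with $k_t,e_t=O(\rho n)$, give
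\be\label{muapprox}\mu_t=\eps-\frac{\kappa k_t}{n}+O\Big(\rho^2+\frac{a_t+|k_t-e_t|}{n}\Big)\,.\ee

We use these facts twice. First, the trivial bounds $a_t,k_t,e_t=O(\rho n)$ give $\E Q=O(\rho^2n)$ and $\E\sum_{t\le T}|\mu_t|=O(\rho^2n)$. By Doob's inequality and $\rho^3n\ge1$,
$$\E\max_{t\le T}|M_t|=O(\rho\sqrt n)=o(\rho^2n)\,,\qquad \E\max_{t\le T}|S_t|=O(\sqrt{\rho n})=O(\rho^2n)\,.$$
It follows that $\E Z=O(\rho^2n)$.

Second, $r_t\le1+Z/d$, so (\ref{counts}) gives
$$a_t=O(Z)\,,\qquad k_t=\frac{t}{d-1}+O(Z)\,,\qquad |k_t-e_t|=O(Z+Q)\,.$$
Hence $\E Q=O(T\,\E Z/n)=O(\rho^3n)$. Now sum (\ref{muapprox}), allowing an error $O(1)$ for each idle step. Uniformly in $t\le T$,
$$\sum_{i\le t}\mu_i=\eps t-\frac{\kappa t^2}{2(d-1)n}+O(\rho^3n+\rho Z+Q)\,.$$
The error has expectation $O(\rho^3n)=o(\rho^2n)$. Together with the bound on $M$, this proves the lemma. \qed

\pf{Proof of Lemma \ref{simplelem}} In each step, inspect the pair of the {\em full} pairing which contains the current half-edge, and see whether it is open. This inspects at most $T$ pairs and determines $Y_1,\dots,Y_T$. Given the inspected pairs and their states, the other half-edges are paired uniformly, and all but $2T$ vertices still have $d$ of them. By (\ref{BC}), this remaining pairing is simple with probability $(1+o(1))\prob(\Simp)$, uniformly in what was inspected. It must be simple if $\Simp$ is to occur. Therefore
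$$\prob(E\mid\Simp)\le(1+o(1))\prob(E)\,,$$
uniformly over events $E$ determined by $Y_1,\dots,Y_T$. Apply this to $E$ and to its complement. \qed

\section{Inside the window}\label{secin}

\pf{Proof of Theorem \ref{window}, (\ref{uptail})} We may assume that $A$ exceeds a large constant and that $K=\lceil An^{2/3}\rceil\le n$. Then $K\ge A^3$ and $K^2/n\ge K^3/n^2\ge A^3$. Put $\alpha=\kappa/(50d)$. Since $\alpha K/n\ge2|\lambda|n^{-1/3}$, (\ref{hoeff}) shows that the bias exceeds $\alpha K/n$ with probability at most $2e^{-cA^3}$. So fix $m$ with $\eps n\le\alpha K$, and put
$$R=\lceil n/K\rceil\,,\qquad T=\lfloor K/4\rfloor\ge K/5\,.$$

The law of $H(n,m)$ is invariant under relabeling the vertices. Thus, given $|\C_1|\ge K$, one of the vertices $1,\dots,R$ lies in a component of size at least $K$ with probability at least $1-(1-K/n)^R\ge1/2$. Such a component is among the first $R$ explored, and it is completed after time $T$. Hence
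$$\prob(|\C_1|\ge K)\le2\,\prob(r_T\le R)\,.$$

Suppose that $r_T\le R$, so that $Y_T\ge-dR$. For $t\le T$ we have $t/d\le k_t\le n/2$, so (\ref{drift}) gives
$$\mu_t\le\frac{2(\alpha K+2R)}{n}-\frac{\kappa t}{dn}\,.$$
Summing, and using $R\le2n/K\le2A^{-3}K^2/n$, we get
$$Y_T-\sum_{t\le T}\mu_t\ \ge\ \frac{\alpha K^2}{2n}-(d+1)R\ \ge\ \frac{\alpha K^2}{4n}\,.$$
The left side is a martingale with bounded increments, evaluated at time $T\le K$. By the Azuma--Hoeffding inequality, this event has probability at most $e^{-cK^3/n^2}\le e^{-cA^3}$. Decreasing $c$ supplies the factor $1/A$. \qed

\pf{Proof of Theorem \ref{window}, (\ref{lowtail})} We may assume that $\delta$ is small, and also that $\delta n^{2/3}>1$, since otherwise the event is empty. Then $K=\lceil\delta n^{2/3}\rceil\le2\delta n^{2/3}$ and $n^{-1/3}\le\delta^{1/2}$. By (\ref{hoeff}), $|\eps|\le(|\lambda|+1)n^{-1/3}$ except with probability $2e^{-n^{1/3}/d}=O(\delta^{3/2})$. For such $\eps$ we have $Kh(\eps)=O(1)$. In the notation of Lemma \ref{trees}, Lemma \ref{tree} then gives
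$$w\ge cnK^{-3/2}\ge c\delta^{-3/2}\,,\qquad\mbox{while}\qquad\Delta=O(\delta^2+\delta n^{-1/3})=O(\delta^{3/2})\,.$$
So there is a tree component of size at least $K$, except with probability $O(\delta^{3/2})$. \qed

\section{Below the window}\label{secbelow}

By Section \ref{secexp}, Theorem \ref{below} follows from the next proposition, which we will use again above the window.

\begin{prop}\label{subcrit}
Consider any sequence of graphs $H(n,m)$ with $\eps<0$, $\eps\to0$ and $\Lambda=n|\eps|^3\to\infty$. Then (\ref{small}) holds for each fixed $\ell\ge1$.
\end{prop}

\pf{Proof} Fix $\eta\in(0,1)$ and let $K=\lceil(1+\eta)\sigma^2\psi_n(\eps)\rceil$. Since $\eps^*/\eps\to1$, we have $Kh(\eps^*)=(1+\eta+o(1))\log\Lambda$. If $|\C_1|\ge K$, then at least $K$ vertices lie in components of size at least $K$. So Lemmas \ref{tree} and \ref{dom} give
$$\prob(|\C_1|\ge K)\le\frac nK\sum_{k\ge K}b_k(\eps^*)\le CnK^{-5/2}\eps^{-2}e^{-Kh(\eps^*)}=\Lambda^{-\eta+o(1)}\to0\,.$$

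Next apply Lemma \ref{trees} with $K=\lceil(1-\eta)\sigma^2\psi_n(\eps)\rceil$. The terms with $k\le K+\eps^{-2}$ alone give
$$w\ge cnK^{-5/2}\eps^{-2}e^{-Kh(\eps)}=\Lambda^{\eta+o(1)}\to\infty\,,$$
while $\Delta=O(\Lambda^{-1}\log^3\Lambda)\to0$. Hence whp at least $\ell$ components have size at least $K$. \qed

\section{Above the window}\label{secabove}

\pf{Proof of Theorem \ref{above}} We work in $H(n,m)$ with $\eps>0$, $\eps\to0$ and $n\eps^3\to\infty$. Put $s_*=2/\kappa=2d/(d-2)$. Apply Lemma \ref{walk} with $\rho=\eps$ and $T=\lceil(d-1)(s_*+1)\eps n\rceil$. Since $\E\max_{t\le T}|S_t|=O(\sqrt{\eps n})=o(\eps^2n)$, we get
$$\frac{Y_{\lfloor(d-1)\eps ns\rfloor}}{(d-1)\eps^2n}\stackrel{P}{\longrightarrow}s-\frac{\kappa s^2}{2}\qquad\mbox{uniformly on }[0,s_*+1]\,.$$
The limit is positive on $(0,s_*)$ and negative beyond $s_*$. Fix $\eta\in(0,1)$, and measure time in units of $(d-1)\eps n$. Whp $Y$ is positive on $[\eta,s_*-\eta]$, so no $t_j$ lies in this interval. Whp its running minimum drops by more than $d$ during $(s_*-\eta,s_*+\eta]$, so some $t_j$ lies in that one.

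Now use (\ref{size}) and the bound on collisions in Lemma \ref{walk}. For some sequence $\eta_n\to0$, whp there is a component whose numbers $k$ of vertices and $e$ of edges satisfy
$$|k-s_*\eps n|\le\eta_n\eps n\,,\qquad |k-e|\le\eta_n\eps n\,.$$
Call any such component a {\em giant}.

Given that a specified connected set of pairs with these counts is a component, its complement is a copy of $H(n-k,m-e)$. By (\ref{key}) and $\kappa s_*=2$, the bias of the complement is $-(1+o(1))\eps$, uniformly in $k$ and $e$. Fix $\ell\ge2$ and $\eta>0$. Call a giant {\em good} if each of the $\ell-1$ largest components of its complement has size between $(1-\eta)\sigma^2\psi_n(\eps)$ and $(1+\eta)\sigma^2\psi_n(\eps)$. Applying Proposition \ref{subcrit} to the complement, and summing over all possible giants, gives
$$\E\#\{\mbox{good giants}\}=(1-o(1))\,\E\#\{\mbox{giants}\}\,.$$
Since $\psi_n(\eps)=o(\eps n)$, a good giant is the only giant when $n$ is large. So the left side is at most $1$, and the expected number of giants which are not good is $o(1)$. Thus whp there is a good giant. It is $\C_1$, and $\C_2,\dots,\C_\ell$ are the largest components of its complement. \qed

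\section{The scaling limit}\label{seclim}

We write $|\cdot|$ also for length and area. To a family $(I_i)$ of disjoint intervals we attach the planar set $\bigcup_iI_i\times I_i$.

\begin{lemma}\label{HW}
Let $(I_i)$ and $(J_j)$ be two families of disjoint intervals, with planar sets $\Gamma$ and $\Gamma'$ of finite area. Let $x_1\ge x_2\ge\cdots$ and $y_1\ge y_2\ge\cdots$ be their lengths, followed by zeros if necessary. Then
$$\sum_i(x_i-y_i)^2\le|\Gamma\,\triangle\,\Gamma'|\,.$$
\end{lemma}

\pf{Proof} Number the intervals so that $|I_i|=x_i$ and $|J_j|=y_j$. Since $|\Gamma|=\sum x_i^2$ and $|\Gamma'|=\sum y_i^2$, we need $|\Gamma\cap\Gamma'|\le\sum x_iy_i$. Put $z_{ij}=|I_i\cap J_j|^2/(x_iy_j)$, with $0/0=0$. This is at most $|I_i\cap J_j|/x_i$ and at most $|I_i\cap J_j|/y_j$, so all row and column sums of $z$ are at most $1$. Therefore
\begin{align*}
|\Gamma\cap\Gamma'|=\sum_{i,j}z_{ij}x_iy_j
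&=\int_0^\infty\!\!\int_0^\infty\sum_{i:\,x_i>s}\ \sum_{j:\,y_j>t}z_{ij}\;ds\,dt\\
&\le\int_0^\infty\!\!\int_0^\infty\min\big(\#\{i:x_i>s\},\#\{j:y_j>t\}\big)\,ds\,dt=\sum_ix_iy_i\,.
\end{align*}
The last equality holds because both sequences are nonincreasing. \qed

Now let $p=(1+\lambda n^{-1/3})p_c$ and explore $G^*$. Interpolate $Y$ linearly, keep it constant after the exploration ends, and set
$$X_n(s)=\frac{Y_{(d-1)n^{2/3}s}}{(d-1)n^{1/3}}\,.$$
Lemma \ref{walk} with $\rho=n^{-1/3}$, together with Donsker's theorem for $S$, gives
\be\label{conv}X_n\stackrel{d}{\Longrightarrow}B^\lambda\qquad\mbox{uniformly on compact intervals.}\ee
Indeed, the variance per unit of time is $(d-2)(d-1)/(d-1)^2=\sigma^2$, and the deterministic term is $\lambda s-\kappa s^2/2$.

Let $\tau_j=t_j/((d-1)n^{2/3})$, and let $\Gamma_n$ be the planar set of the intervals $(\tau_{j-1},\tau_j)$. It is a function of $X_n$. By (\ref{size}), the interval of a component $\C$ has length $n^{-2/3}(|\C|+p_c)$. There are at most $n$ components, so the ordered lengths are within $n^{-1/6}$ of $n^{-2/3}(|\C_j|)_{j\ge1}$ in $\ell^2$.

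\begin{lemma}\label{late}
For every $\eta>0$ there is $L<\infty$ such that
$$\limsup_{n\to\infty}\prob\big(|\Gamma_n\setminus[0,L]^2|>\eta\big)\le\eta\,.$$
\end{lemma}

\pf{Proof} We may fix $m$ with $\eps=(\lambda+o(1))n^{-1/3}$. Take $s$ large, and let $r$ be the first index with $\tau_r\ge s$. Since $B^\lambda$ tends to $-\infty$, we can choose $L>s$ so that $B^\lambda(L)<\min_{[0,s]}B^\lambda-1$ with probability greater than $1-\eta/2$. By (\ref{conv}), for large $n$ we have $\tau_r\le L$ with probability at least $1-\eta/2$.

On this event $r=|Y_{t_r}|/d\le n^{1/3}\max_{[0,L]}|X_n|$. So $r\le n^{1/2}$, after discarding a further event of probability $o(1)$. The first $r$ components have $k=(t_r-r)/(d-1)\ge(s-o(1))n^{2/3}$ vertices and $e\ge k-r$ edges. Given these components, the rest is a copy of $H(n-k,m-e)$. By (\ref{key}), its bias $\eps'$ satisfies
$$(n-k)\eps'\le(\lambda-\kappa s+o(1))n^{2/3}\le-\kappa sn^{2/3}/2\,.$$
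By Lemma \ref{dom}, the squared sizes of the remaining components have expected sum $O(n^{4/3}/s)$. So the squares of $\Gamma_n$ after the first $r$ have expected total area $O(1/s)$. If $s$ was chosen large enough in terms of $\eta$, this area exceeds $\eta$ with probability at most $\eta/2$. The first $r$ squares lie in $[0,L]^2$. \qed

\pf{Proof of Theorem \ref{limit}} Condition on $\Simp$. The convergence (\ref{conv}) persists by Lemma \ref{simplelem}, and Lemma \ref{late} persists by (\ref{transfer}). By Skorokhod's representation theorem, we may assume that (\ref{conv}) holds almost surely. Let $\Gamma$ be the planar set of the excursions of $B^\lambda$. By Lemma \ref{HW}, it suffices to show that $|\Gamma|<\infty$ almost surely and that $|\Gamma_n\,\triangle\,\Gamma|\to0$ in probability.

Fix $0<u<v$. The variable $\min_{[u,v]}B^\lambda-B^\lambda(u)$ is independent of the path on $[0,u]$. It has no atoms, by the reflection principle and the Cameron--Martin theorem. So almost surely one of the following two cases occurs.
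\begin{enumerate}
\item $\min_{[u,v]}B^\lambda>\min_{[0,u]}B^\lambda$. Then $(u,v)\in\Gamma$. For large $n$, $X_n$ satisfies the same inequality, so it reaches no new minimum in $[u,v]$. Thus $[u,v]$ contains no $\tau_j$. Since the last $\tau_j$ exceeds $n^{1/3}$, we have $(u,v)\in\Gamma_n$.
\item $\min_{[u,v]}B^\lambda<\min_{[0,u]}B^\lambda$. Then $(u,v)\notin\Gamma$. For large $n$, the running minimum of $Y$ drops by more than $d$ between the corresponding times. Thus some $\tau_j$ separates $u$ from $v$, and $(u,v)\notin\Gamma_n$.
\end{enumerate}
By symmetry and Fubini's theorem, almost surely ${\bf 1}_{\Gamma_n}\to{\bf 1}_\Gamma$ almost everywhere in the quadrant. Bounded convergence and Fatou's lemma give, for each $L$,
$$\big|(\Gamma_n\,\triangle\,\Gamma)\cap[0,L]^2\big|\to0\,,\qquad |\Gamma\setminus[0,L]^2|\le\liminf_{n\to\infty}|\Gamma_n\setminus[0,L]^2|\,.$$
With $\eta$ and $L$ as in Lemma \ref{late}, the second relation shows that $\prob(|\Gamma\setminus[0,L]^2|>\eta)\le\eta$. Hence $\prob(|\Gamma|=\infty)\le\eta$ and
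$$\limsup_{n\to\infty}\prob\big(|\Gamma_n\,\triangle\,\Gamma|>3\eta\big)\le2\eta\,.$$
Since $\eta$ is arbitrary, the theorem follows. \qed

\section{Concluding remarks}

\begin{itemize}
\item The last proof uses very little about the limiting path: it is continuous, it tends to $-\infty$, and its minima over two fixed adjacent intervals are almost surely different. No information about the zero set of the reflected process is needed.

\item Regularity is what keeps the unexplored part inside the two-parameter family $H(n,m)$. The argument therefore does not replace \cite{R,DHLS} for general degree sequences. It also does not address Proposition 1 of \cite{NP}, an auxiliary upper bound for arbitrary regular graphs, which we have not used.

\item The transfer (\ref{transfer}) requires $d$ to be bounded. For growing $d$, see \cite{JP}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent. {\em Ann. Probab.} {\bf 25} (1997), 812--854.

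\bibitem{ABS} N. Alon, I. Benjamini and A. Stacey, Percolation on finite graphs and isoperimetric inequalities. {\em Ann. Probab.} {\bf 32} (2004), 1727--1745.

\bibitem{BC} E. A. Bender and E. R. Canfield, The asymptotic number of labeled graphs with given degree sequences. {\em J. Combin. Theory Ser. A} {\bf 24} (1978), 296--307.

\bibitem{BE} R. Bhatia and L. Elsner, The Hoffman--Wielandt inequality in infinite dimensions. {\em Proc. Indian Acad. Sci. Math. Sci.} {\bf 104} (1994), 483--494.

\bibitem{B} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. {\em European J. Combin.} {\bf 1} (1980), 311--316.

\bibitem{DR} U. De Ambroggio and M. I. Roberts, The probability of unusually large components for critical percolation on random $d$-regular graphs. arXiv:2112.05002.

\bibitem{DHLS} S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Critical window for the configuration model: finite third moment degrees. {\em Electron. J. Probab.} {\bf 22} (2017). arXiv:1605.02868.

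\bibitem{F} P. J. Flory, Molecular size distribution in three dimensional polymers. I. Gelation. {\em J. Amer. Chem. Soc.} {\bf 63} (1941), 3083--3090.

\bibitem{GS} A. Galanis and D. \v{S}tefankovi\v{c}, Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.

\bibitem{G} A. Goerdt, The giant component threshold for random regular graphs with edge faults. {\em Theoret. Comput. Sci.} {\bf 259} (2001), 307--321.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt, The variation of the spectrum of a normal matrix. {\em Duke Math. J.} {\bf 20} (1953), 37--39.

\bibitem{HK} R. van der Hofstad and M. Keane, An elementary proof of the hitting time theorem. {\em Amer. Math. Monthly} {\bf 115} (2008), 753--756.

\bibitem{JL} S. Janson and M. J. Luczak, A new approach to the giant component problem. {\em Random Structures Algorithms} {\bf 34} (2009), 197--216.

\bibitem{JP} F. Joos and G. Perarnau, Critical percolation on random regular graphs. {\em Proc. Amer. Math. Soc.} {\bf 146} (2018). arXiv:1703.03639.

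\bibitem{K} R. M. Karp, The transitive closure of a random digraph. {\em Random Structures Algorithms} {\bf 1} (1990), 73--93.

\bibitem{M} A. Martin-L\"of, Symmetric sampling procedures, general epidemic processes and their threshold limit theorems. {\em J. Appl. Probab.} {\bf 23} (1986), 265--282.

\bibitem{NP} A. Nachmias and Y. Peres, Critical percolation on random regular graphs. {\em Random Structures Algorithms} {\bf 36} (2010), 111--148. arXiv:0707.2839.

\bibitem{P} B. Pittel, Edge percolation on a random regular graph of low degree. {\em Ann. Probab.} {\bf 36} (2008), 1359--1389.

\bibitem{R} O. Riordan, The phase transition in the configuration model. {\em Combin. Probab. Comput.} {\bf 21} (2012), 265--299.

\bibitem{S} W. H. Stockmayer, Theory of molecular size distribution and gel formation in branched-chain polymers. {\em J. Chem. Phys.} {\bf 11} (1943), 45--55.

\end{thebibliography}

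\end{document}
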